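\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[all]{xy}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Om{\Omega}
\newcommand\del{\partial}
\newcommand\ve{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\B{\mathscr B}
\newcommand\G{\mathsf G}
\newcommand\W{\mathsf W}
\newcommand\PP{\mathsf P}
\newcommand\ow{\overline\W}
\newcommand\hker{\backslash\negthinspace\backslash}
\newcommand\hquot{/\negthinspace/}

\begin{document}

\title{Homotopy normality via pointed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

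\begin{abstract}
We give short proofs of the theorems of Farjoun and Hess on h-normal and h-conormal maps of simplicial sets and of chain complexes. They rest on one observation: whether two maps form a normal pair is decided by the first two of the four terms in the sequences that define normality. The original statements need a left--right correction in the definition and a connectivity hypothesis. We show by examples that neither can be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{FH}, Farjoun and Hess attach to a monoid morphism $f:A\to A'$ and a comonoid morphism $g:C'\to C$ the sequences
\begin{align*}
\tau(f)&=\big(A'\xrightarrow{\pi_f}A'\hquot A\xrightarrow{\delta_f}\B A\xrightarrow{\B f}\B A'\big),\\
\theta(g)&=\big(\Om C'\xrightarrow{\Om g}\Om C\xrightarrow{\del_g}C\hker C'\xrightarrow{\iota_g}C'\big),
\end{align*}
built from a homotopy quotient and a homotopy fiber. If a zigzag of structure-preserving weak equivalences joins the two, the pair $(f,g)$ is \emph{normal}, $f$ is \emph{h-normal}, and $g$ is \emph{h-conormal}. Their Theorems A and B identify these maps in the simplicial setting and show that the chains functor preserves them. In this note we derive both theorems from a single elementary criterion.

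\subsection*{Two corrections}
Read literally, three of the four assertions of those theorems are false, so what we prove is a corrected version.

First, the homotopy fiber in \cite{FH} is formed on the wrong side. The map $\delta_f$ divides out a right action, whereas their $\del_g$ divides out a left action. We form the fiber on the other side. For simplicial sets this merely replaces $\del_g(v)$ by $\del_g(v^{-1})$, the familiar sign in the Puppe sequence. Without this change, their assertions A(1), A(2) and B(2) all fail. The counterexamples are in Appendix \ref{app:printed}, where we also prove that B(1) holds with either definition.

Second, the homotopy fiber of an h-conormal simplicial map is equivalent to a classifying space, so it is connected. Their assertion A(2), that every map is h-conormal, therefore fails for $*\to S^1$ under either definition. Part (2) below is the exact statement.

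\begin{thmA}
\begin{enumerate}
\item A homomorphism of simplicial groups is h-normal if and only if it is weakly equivalent to $\G\iota_g:\G(Y\hker X)\to\G X$ for some map $g:X\to Y$ of reduced simplicial sets.
\item A map $g$ of reduced simplicial sets is h-conormal if and only if $\pi_1g$ is surjective.
\end{enumerate}
\end{thmA}

\subsection*{Chain complexes}
The second theorem holds over any commutative ring and needs no finiteness hypothesis.

\begin{thmB}
\begin{enumerate}
\item If $f:G\to G'$ is an h-normal homomorphism of simplicial groups, then $C_*f$ is h-normal. If $G$ and $G'$ are reduced, this can be witnessed using only connected algebras and $1$-connected coalgebras.
\item If $g:X\to Y$ is a map from a reduced to a $1$-reduced simplicial set, then $(\Om C_*\iota_g,C_*g)$ is a normal pair. In particular $C_*g$ is h-conormal.
\end{enumerate}
\end{thmB}

The standing assumptions in \cite{FH} are that algebras are connected, coalgebras are $1$-connected, and both are degreewise finitely generated. The objects $C_*G$ and $\Om C_*(Y\hker X)$ in their proof of Theorem B need not satisfy these assumptions, and we do not impose them.

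\subsection*{Pointed modules}
The first two terms of either sequence form a monoid and a pointed module over it. The criterion (Theorem \ref{thm:main}) says that
\[
(f,g)\text{ is normal}\iff \pi_f\text{ and }\Om g\text{ are equivalent pointed modules}.
\]
Each assertion of the two theorems thus reduces to identifying one module. The only inputs are Kan's loop group, the basic properties of the bar and cobar constructions, and the Eilenberg--Zilber theorem. In particular we use neither Szczarba's twisting cochain nor the multiplicative and comultiplicative model of a fibration from \cite{HPS}, on which the original proof of Theorem B depends.

\subsection*{Related work}
Farjoun and Segev \cite{FS} characterized normality for discrete groups by an equivariant group structure on the homotopy quotient. Prezma \cite{Pr} extended this to loop spaces, and Beardsley and Fox \cite{BF} study normality in $\infty$-topoi. Corollary \ref{cor:main} is an analogue of the Farjoun--Segev characterization for the zigzag definition, valid also for chain algebras.

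Three steps are adapted from \cite{FH}: the use of the unit in the proof of Theorem \ref{thm:main}, the untwisting of a bundle in Proposition \ref{prop:simp}, and the ``only if'' half of Theorem A(1). The group structure on $\W A$ is due to Roberts \cite{Ro}. Lemma \ref{lem:base} is Moore's theorem \cite{Mo}. Lemma \ref{lem:fiber} is classical for a simply connected base \cite{Ad,EM,FHT}; for the cobar construction on other bases see \cite{RZ}. We prove both lemmas, the second by means of Serre's computation of the $E^1$-term \cite{Se}.

\subsection*{Notation and conventions}
We work in two settings, with unit object $I$.
\begin{itemize}
\item \emph{Simplicial sets.} Here $I=*$, ``monoid'' means simplicial group, and ``comonoid'' means reduced simplicial set. A $C$-comodule is a simplicial set over $C$. We put $\Om=\G$ and $\B=\ow$.
\item \emph{Chain complexes.} Here $I=\Bbbk$ is a commutative ring, and complexes are nonnegatively graded and degreewise projective. ``Monoid'' means augmented chain algebra, ``comonoid'' means chain coalgebra with $C_0=\Bbbk$, and $\Om,\B$ are the cobar and bar constructions. Normalized chains are written $C_*$.
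\end{itemize}
Augmentations and counits are written $\ve$. The labels (S1)--(S3) and (C1)--(C3) refer to standard facts stated in Appendix \ref{app:facts}.

\section{Normal pairs and pointed modules}\label{sec:main}

\subsection{Definitions}
For a right $A$-module $M$, a monoid morphism $A\to A'$ and a comonoid morphism $C'\to C$, we use the following Borel constructions.
\[
\begin{array}{c|c|c}
&\text{simplicial sets}&\text{chain complexes}\\ \hline
M_{hA}&(M\times\W A)/A&M\ot_t\B A\\
A'\hquot A&\W A\times_AA'&\B A\ot_tA'\\
C\hker C'&(\G C\times\PP C')/\G C'&\Om C\ot_tC'
\end{array}
\]
The two quotients are by diagonal right actions. These objects receive maps from $M$, $A'$ and $\Om C$, given by the base point of the other factor, and they project to $\B A$, $\B A$ and $C'$. This defines the maps in $\tau(f)$ and $\theta(g)$.

\begin{defn}\label{defn:normal}
An \emph{extended bundle} is a sequence $A\to M\xrightarrow{d}N\to C$ in which $A$ is a monoid, $A\to M$ is a map of right $A$-modules, $C$ is a comonoid, and $N\to C$ is a map of right $C$-comodules. Nothing is required of the map $d$. An \emph{elementary equivalence} is a commutative ladder of weak equivalences respecting the monoid, module, comodule and comonoid structures. We write $\sim$ for the equivalence relation that these generate. The pair $(f,g)$ is \emph{normal} if $\tau(f)\sim\theta(g)$.
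\end{defn}

\begin{rmk}\label{rmk:sides}
In \cite{FH} the comodules are left comodules, and the homotopy fiber is $C'\ot_t\Om C$, respectively $\PP X\times_{\G X}\G Y\cong X\times_Y\PP Y$. The formula $[v,p]\mapsto[p,v^{-1}]$ identifies our $Y\hker X$ with theirs over $X$. So the simplicial map $\iota_g$ is the same as theirs.
\end{rmk}

\begin{defn}
A \emph{pointed module} $(A,M)$ consists of a monoid $A$ and a right $A$-module $M$, together with $A$-linear maps $A\to M\to I$ whose composite is $\ve$. We often name it by its first map, and write $m_0$ for the image of the unit. Two pointed modules are \emph{equivalent} if they are joined by a zigzag of structure-preserving pairs of weak equivalences.
\end{defn}

Every monoid morphism is a pointed module, and so is $\pi_f$. A pointed module determines an extended bundle
\[
\lambda(A,M)=\big(A\to M\to M_{hA}\to\B A\big),
\]
and $\lambda$ preserves equivalences by (S2) and (C2).

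\subsection{The criterion}

\begin{thm}\label{thm:main}
A pair $(f,g)$ is normal if and only if the pointed modules $\pi_f$ and $\Om g$ are equivalent.
\end{thm}

Since the counit gives $\Om\B h\sim h$ for every monoid morphism $h$, we obtain the following.

\begin{cor}\label{cor:main}
A monoid morphism $f$ is h-normal if and only if the pointed module $\pi_f$ is equivalent to a monoid morphism.\qed
\end{cor}

The substance of the theorem is that $\tau(f)$ can be rebuilt from its first map.

\begin{lem}\label{lem:rebuild}
For every monoid morphism $f$, we have $\tau(f)\sim\lambda(\pi_f)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The unit $C'\to\B\Om C'$ induces an elementary equivalence $\theta(g)\to\lambda(\Om g)$, by (S2) and (S3), or by (C2). Hence $\pi_f\sim\Om g$ implies
\[
\tau(f)\sim\lambda(\pi_f)\sim\lambda(\Om g)\sim\theta(g).
\]
For the converse, keep the first two terms of each extended bundle in the zigzag, and augment $M$ by $M\to N\to C\to I$. For chain complexes, the conditions on this augmentation can be tested on $H_0$, so they propagate along the zigzag.
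\end{proof}

\subsection{Proof of Lemma \ref{lem:rebuild}}
Write $f:B\to A$ and $M=A\hquot B$.

\subsubsection{Simplicial sets}
Let $W=\W A$, a contractible simplicial group containing $A$ (S1). The group $A$ acts freely on $M$ with quotient $\ow B$. The map $q:M\to W$, $[w,a]\mapsto\W f(w)\,a$, is pointed and $A$-equivariant, and it covers $\ow f$. Consider the commutative diagram
\[
\xymatrix{
A\ar[r]\ar[d]_{a\mapsto(a,a)}&M\ar[r]\ar[d]^{(1,q)}&M/A\ar[r]\ar[d]^{(1,q)/A}&W/A\ar@{=}[d]\\
A\times W\ar[r]&M\times W\ar[r]&(M\times W)/A\ar[r]&W/A\\
A\ar[r]\ar[u]^{a\mapsto(a,e)}&M\ar[r]\ar[u]_{(1,e)}&(M\times W)/A\ar[r]\ar@{=}[u]&W/A,\ar@{=}[u]}
\]
in which $A\times W$ acts on $M\times W$ factorwise. The top row is $\tau(f)$ and the bottom row is $\lambda(\pi_f)$. Since $W$ is contractible, both ladders are elementary equivalences, using (S2) in the third column.\qed

\subsubsection{Chain complexes}
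We first show that only the homotopy class of the middle map matters.

\begin{lem}\label{lem:cyl}
Let $(A,M)$ be a pointed module and $N\to C$ a comodule map. If $d_0,d_1:M\to N$ agree on $m_0$ and are chain homotopic on $\overline M=\ker\ve$, then they define equivalent extended bundles $A\to M\to N\to C$.
\end{lem}

\begin{proof}
Put $J=C_*\Delta^1$ and $\overline A=\ker\ve$, and form the reduced cylinders
\[
\widetilde A=\Bbbk\oplus(\overline A\ot J),\qquad \widetilde M=\Bbbk m_0\oplus(\overline M\ot J).
\]
Let $\rho$ denote their projections to $A$ and $M$. For $x$ in $\widetilde A$ or $\widetilde M$, set
\[
x\cdot1=x,\qquad x\cdot(a\ot y)=\rho(x)a\ot y\quad(a\in\overline A,\ y\in J).
\]
These are chain maps, and they are associative because $\rho(x\cdot z)=\rho(x)\rho(z)$. So $(\widetilde A,\widetilde M)$ is a pointed module, and both end inclusions $(A,M)\to(\widetilde A,\widetilde M)$ are weak equivalences of pointed modules. The homotopy is a chain map $\widetilde M\to N$ restricting to $d_0$ and $d_1$ on the ends. Thus both extended bundles map by elementary equivalences to $\widetilde A\to\widetilde M\to N\to C$.
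\end{proof}

Now put $N=\B B$ and $C=\B A$, so that $M=N\ot_tA$ and $M_{hA}=N\ot_tA\ot_tC$. The projection $r=1\ot\ve\ot\ve:M_{hA}\to N$ is a quasi-isomorphism: filter by degree in $N$ and use that $A\ot_tC$ is acyclic (C1). Writing $n\mapsto n'\ot n''$ for the coaction, $r$ has the section
\[
\nu(n)=n'\ot1\ot n''.
\]
This is a chain map, as the two twisting terms cancel, and it is a comodule map over $C$. Therefore
\[
\tau(f)\sim\big(A\to M\xrightarrow{\nu\delta_f}M_{hA}\to C\big).
\]
The right-hand side differs from $\lambda(\pi_f)$ only in its middle map, which for $\lambda(\pi_f)$ is the inclusion $i$. The maps $i$ and $\nu\delta_f$ agree on $m_0$, and $ri=\delta_f=r\nu\delta_f$. Their difference sends the bounded below complex of projectives $\overline M$ into the acyclic complex $\ker r$, so it is null-homotopic. Lemma \ref{lem:cyl} completes the proof.\qed

\section{H-normal and h-conormal maps}

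\subsection{The simplicial case}

\begin{prop}\label{prop:simp}
Let $g:X\to Y$ be a map of reduced simplicial sets. Let $K\subset\G Y$ be the subgroup formed by the components that meet the image of $\G g$. Then $\pi_{\G\iota_g}$ is equivalent to the homomorphism $\G X\to K$.
\end{prop}

\begin{proof}
Put $F=Y\hker X$, with base component $F^\circ$. Both $\W\G F$ and $\PP F$ are pointed contractible free $\G F$-sets. By (S2), the two projections from their product give an equivalence of pointed $\G X$-modules
\[
\G X\hquot\G F=\W\G F\times_{\G F}\G X\ \sim\ \PP F\times_{\G F}\G X.
\]
By naturality of $\PP$, the right-hand side is the pullback of $\PP X\to X$ to $F^\circ$. The pullback of this bundle to $F=(\G Y\times\PP X)/\G X$ is $\G Y\times\PP X$ with the diagonal action, and the part over $F^\circ$ is $K\times\PP X$. Finally, the projection $K\times\PP X\to K$ is a pointed equivariant weak equivalence.
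\end{proof}

\begin{proof}[Proof of Theorem A]
If $f$ is weakly equivalent to $\G\iota_g$, then $\pi_f\sim\pi_{\G\iota_g}$ by (S2). So $f$ is h-normal by Proposition \ref{prop:simp} and Corollary \ref{cor:main}. If $\pi_1g$ is surjective, then $K=\G Y$, so $(\G\iota_g,g)$ is normal by Theorem \ref{thm:main}.

Conversely, let $(f,g)$ be normal. The last two terms of the zigzag join $\ow f$ to $\iota_g$ by weak equivalences, pointed by the images of the neutral element. Applying $\G$ and the counit shows that $f$ is weakly equivalent to $\G\iota_g$. The zigzag also shows that $Y\hker X$ is connected, so $\pi_1g$ is surjective.
\end{proof}

\subsection{The chain complex case}
By (C3), the functor $C_*$ preserves monoid morphisms, pointed modules and their equivalences. For Theorem B(1) it remains to see that it preserves homotopy quotients.

\begin{lem}\label{lem:base}
If a simplicial group $G$ acts freely on the left of $E$, the projection $\B C_*G\ot_tC_*E\to C_*(G\backslash E)$ is a quasi-isomorphism.
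\end{lem}

\begin{proof}
Filter both sides by the skeleta of $G\backslash E$. The $p$-th graded piece of the map is a sum, over the nondegenerate $p$-simplices, of copies of
\[
\B C_*G\ot_tC_*(G\times\Delta^p,G\times\del\Delta^p)\to C_*(\Delta^p,\del\Delta^p).
\]
The shuffle map is a $C_*G$-linear quasi-isomorphism. By (C2) we may therefore replace the source by $(\B C_*G\ot_tC_*G)\ot C_*(\Delta^p,\del\Delta^p)$. Now apply (C1).
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Let $G$ act on $E=\W G\times G'$ by $a(w,v)=(wa^{-1},f(a)v)$. By (C2) and Lemma \ref{lem:base}, the maps
\[
\B C_*G\ot_tC_*G'\longleftarrow\B C_*G\ot_tC_*E\longrightarrow C_*(G'\hquot G)
\]
are weak equivalences of pointed $C_*G'$-modules. Thus $\pi_{C_*f}\sim C_*\pi_f$. By Corollary \ref{cor:main}, $\pi_f\sim h$ for some homomorphism $h$. Then $\pi_{C_*f}\sim C_*h$, and the same corollary shows that $C_*f$ is h-normal.

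If $G$ and $G'$ are reduced, the groups in the zigzag $\pi_f\sim h$, including the target of $h$, are connected. Replace each by its weakly equivalent subgroup of simplices all of whose vertices are $e$. All the chain algebras are then connected. The constructions of Section \ref{sec:main} produce from them only connected algebras and $1$-connected coalgebras.
\end{proof}

Part (2) uses the dual statement, which recovers the fiber of a bundle instead of its base.

\begin{lem}\label{lem:fiber}
Let $q:E\to X$ be a principal $K$-bundle, with $K$ and $X$ reduced. The inclusion of the fiber $C_*K\to C_*E\ot_t\Om C_*X$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $E^p$ be the preimage of the $p$-skeleton of $X$. Give the simplices of $E^p\smallsetminus E^{p-1}$ weight $p$. Also give weight $p$ to each $x\in C_pX$ and to the corresponding letter $s^{-1}x$ of $\Om C_*X$. The coaction
\[
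z\longmapsto\textstyle\sum_i z[0,i]\ot q(z)[i,n]\qquad(z\in E_n)
\]
does not raise total weight. Hence weight filters $C_*E\ot_t\Om C_*X$, and the weight $0$ part is $C_*K$. The associated graded complex is $L\ot_t\Om C$, where $L=\bigoplus_pC_*(E^p,E^{p-1})$ and $C$ is the coalgebra $C_*X$ with zero differential. It suffices to show that this complex has no homology in positive weights.

The coaction, followed by projection of $L$ to weight $0$, is a weight-preserving comodule map $\phi:L\to C_*K\ot C$. Trivialize the bundle over each nondegenerate $p$-simplex by choosing a lift of that simplex. In weight $p$, the map $\phi$ then becomes a sum of Alexander--Whitney maps
\[
C_*(K\times\Delta^p,K\times\del\Delta^p)\to C_*K\ot C_*(\Delta^p,\del\Delta^p),
\]
so it is a quasi-isomorphism by (C3). The filtration of $\Om C$ by word length is finite in each weight, so
\[
\phi\ot1:L\ot_t\Om C\to C_*K\ot(C\ot_t\Om C)
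\]
is a quasi-isomorphism too. By (C1), its target has no homology in positive weights.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Put $F=Y\hker X\cong X\times_Y\PP Y$. Since $Y$ is $1$-reduced, $\G Y$ and $F$ are reduced. Consider the maps of pointed $\Om C_*X$-modules
\[
\Om C_*X\hquot\Om C_*F\longleftarrow C_*F\ot_t\Om C_*X\longrightarrow C_*\PP Y\ot_t\Om C_*Y\longleftarrow\Om C_*Y,
\]
induced by the unit, the bundle map $F\to\PP Y$, and the base point of $\PP Y$.

The first is a quasi-isomorphism by (C2). The second is one by Lemma \ref{lem:fiber}, since it is the identity on the common subcomplex $C_*\G Y$. For the third, filter $\Om C_*Y$ by word length. This filtration is finite in each degree because $Y$ is $1$-reduced, and the graded map is a quasi-isomorphism because $\PP Y$ is contractible. Hence $\pi_{\Om C_*\iota_g}\sim\Om C_*g$, and Theorem \ref{thm:main} applies.
\end{proof}

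\appendix

\section{Classifying bundles}\label{app:facts}

\subsection{Simplicial sets}
A general reference is \cite{May}. ``Contractible'' means weakly contractible.

\begin{itemize}
\item[(S1)] For a simplicial group $A$, the total space $\W A$ of the universal bundle is naturally a contractible simplicial group containing $A$, with $\ow A=\W A/A$ \cite{Ro}. Explicitly, $(\W A)_n$ is the product group $A_n\times\dots\times A_0$, with
\begin{align*}
d_i(a_n,\dots,a_0)&=(d_ia_n,\dots,d_1a_{n-i+1},a_{n-i-1},\dots,a_0),\\
s_i(a_n,\dots,a_0)&=(s_ia_n,\dots,s_0a_{n-i},a_{n-i},\dots,a_0),
\end{align*}
and $A$ embeds by $a\mapsto(a,d_0a,\dots,d_0^na)$.
\item[(S2)] A weak equivalence from a free $A$-set to a free $A'$-set, equivariant along a weak equivalence of simplicial groups $A\to A'$, induces a weak equivalence of quotients.
\item[(S3)] A pointed simplicial set $Z$ has a natural Kan loop group $\G Z$. There is a natural principal right $\G Z$-bundle $\PP Z\to Z^\circ$ over the base component, with $\PP Z$ pointed and contractible \cite{Kan,Wa}. In particular $\G$ preserves weak equivalences. On reduced simplicial sets $\G$ is left adjoint to $\ow$, and the unit and counit are weak equivalences. The unit is covered by a pointed equivariant map $\PP Z\to\W\G Z$.
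\end{itemize}

We need $\G$ for non-reduced $Z$ because $Y\hker X$ is in general not reduced.

\subsection{Chain complexes}
Let $t:C\to A$ be a twisting cochain, $N$ a right $C$-comodule and $M$ a left $A$-module. Then $N\ot_tM$ denotes $N\ot M$ with the extra term $n\ot m\mapsto\pm n'\ot t(n'')m$ in its differential. The mirror construction is written in the same way. The letter $t$ always denotes a canonical cochain $C\to\Om C$ or $\B A\to A$, composed with the given morphisms.

\begin{itemize}
\item[(C1)] For the canonical cochains, $C\ot_tA$ and $A\ot_tC$ are acyclic, that is, homotopy equivalent to $\Bbbk$ via $\ve\ot\ve$. The counit $\Om\B A\to A$ is a quasi-isomorphism. See \cite[Ch.~II]{HMS}.
\item[(C2)] Filtering by degree in $C$ shows that these acyclic complexes are semiprojective resolutions of $\Bbbk$ over $A$. So $M\ot_tC$ and $C\ot_tM$ compute the derived tensor product of $M$ with $\Bbbk$ over $A$. Consequently $M\ot_t\B A$ and $\B A\ot_tM$ preserve quasi-isomorphisms of pairs $(A,M)$. Also, for a module $M$ over $\Om C$ on the appropriate side, the unit induces quasi-isomorphisms $M\ot_tC\to M\ot_t\B\Om C$ and $C\ot_tM\to\B\Om C\ot_tM$.
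\item[(C3)] The shuffle and Alexander--Whitney maps are natural, mutually inverse homotopy equivalences between $C_*X\ot C_*Y$ and $C_*(X\times Y)$, and likewise for pairs. The shuffle map is associative and is a map of coalgebras \cite{May,EM}.
\end{itemize}

\section{The original definition}\label{app:printed}

Nothing above depends on this appendix. Here we use the definition exactly as in the arXiv text of \cite{FH}: comodules are on the left, and $\theta(g)$ is replaced by the sequence $\theta^{\rm o}(g)$ formed with the homotopy fiber of Remark \ref{rmk:sides}. In $\theta^{\rm o}(g)$, the map $\del_g$ is a map of right $\Om C$-modules.

\subsection{Counterexamples}
In $\tau(f)$ the middle map is invariant under the right action. So every extended bundle equivalent to $\tau(f)$ satisfies
\begin{equation}\label{eq:inv}
d_*(m\cdot a)=\ve(a)\,d_*(m)\qquad(m\in H_*M,\ a\in H_*A).
\end{equation}

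\begin{ex}[Theorem A]
Apply $\ow$ to the singular complex of the inclusion $S_3\subset O(2)$. The resulting map $g_0$ is surjective on $\pi_1$, and its homotopy fiber is the circle $O(2)/S_3$. So $\G\iota_{g_0}$ is weakly equivalent to the homomorphism $f:\mathbb Z\to S_3$ that sends $1$ to a $3$-cycle.

Let $g:X\to Y$ be any map, with homotopy fiber $F$, such that $\pi_1F\to\pi_1X$ is isomorphic to $f$. Let $a\in\pi_0\G X$ be a transposition. Its right action on $F$ induces the monodromy automorphism of $H_1F=\pi_1F=\mathbb Z$. This automorphism covers conjugation by $a$, so it is $-1$. Hence $\del_{g*}(m\cdot a)=-\del_{g*}(m)$ for $m\in H_1(\G Y;\mathbb Z)$. But the image of $\del_{g*}$ contains $\ker f=3\mathbb Z$, so \eqref{eq:inv} fails for $\theta^{\rm o}(g)$.

Thus, in the original sense, $g_0$ is not h-conormal and $\G\iota_{g_0}$ is not h-normal.
\end{ex}

\begin{ex}[Theorem B(2)]
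Let $S^3=\Delta^3/\del\Delta^3$, and let $g:S^3\to S^3\vee S^3$ be the first inclusion. Then $\Om C_*g$ is the inclusion of tensor algebras $T(a)\to T(a,b)$, with $|a|=|b|=2$ and zero differential. The homology of $C_*S^3\ot_tT(a,b)$ is $T(a,b)/aT(a,b)$, in which $ba\neq0$. So \eqref{eq:inv} fails for $m=b$, and $C_*g$ is not h-conormal in the original sense.
\end{ex}

The step of \cite{FH} that breaks down is Lemma 2.15. When $Y$ is a point, it asks for a $\G X$-equivariant map from a point to a free $\G X$-set.

\subsection{The remaining assertion}

\begin{prop}
With the original definition, if $f$ is an h-normal homomorphism of reduced simplicial groups, then $C_*f$ is h-normal.
\end{prop}

\begin{proof}
For a monoid morphism $h:H\to K$, consider the sequence
\[
\mathcal N(h)=\big(H\to K\to K\hquot H\to\B H\to\B K\big).
\]
Its last four terms are $\tau(h)$; call the first four $\sigma(h)$. The unit and counit give $\theta^{\rm o}(g)\sim\sigma(\Om g)$ and $\theta^{\rm o}(\B h)\sim\sigma(h)$. So $f$ is h-normal exactly when $\tau(f)\sim\sigma(h)$ for some $h$. In our case $H$ and $K$ are connected, and we may take them reduced, as in the proof of Theorem B(1). Since $C_*$ preserves equivalences of extended bundles, it suffices to compare $C_*\mathcal N(h)$ with $\mathcal N(C_*h)$ for every homomorphism $h$ of reduced groups.

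For a left $H$-set $E$, the complex $D_H(E)=\B C_*H\ot_tC_*E$ is the normalized total complex of the simplicial chain coalgebra $[n]\mapsto(C_*H)^{\ot n}\ot C_*E$. It is therefore naturally a coalgebra. We have $D_H(*)=\B C_*H$, and the map $D_H(E)\to D_H(*)$ induces the usual left coaction. The projection of Lemma \ref{lem:base} is a coalgebra map. Now the sequence
\[
C_*H\to C_*K\to D_H(\W H\times K)\to D_H(\W H)\to D_K(\W K)
\]
maps to $\mathcal N(C_*h)$ by collapsing $\W H$ and $\W K$, and to $C_*\mathcal N(h)$ by Lemma \ref{lem:base}. Both ladders consist of quasi-isomorphisms. They are the identity on the first two terms, $C_*K$-linear on the third, and coalgebra maps on the last three. Hence $C_*\tau(h)\sim\tau(C_*h)$ and $C_*\sigma(h)\sim\sigma(C_*h)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

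\bibitem{BF} J.~Beardsley and L.~Fox, \emph{Higher groups and higher normality}, arXiv:2407.21210.

\bibitem{EM} S.~Eilenberg and J.~C. Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem{FH} E.~D. Farjoun and K.~Hess, \emph{Normal and conormal maps in homotopy theory}, Homology Homotopy Appl. \textbf{14} (2012), no.~1, 79--112. Statements and numbering are cited from arXiv:1011.5597.

\bibitem{FS} E.~D. Farjoun and Y.~Segev, \emph{Crossed modules as homotopy normal maps}, Topology Appl. \textbf{157} (2010), 359--368.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Adams' cobar equivalence}, Trans. Amer. Math. Soc. \textbf{329} (1992), 531--549.

\bibitem{HPS} K.~Hess, P.-E. Parent and J.~Scott, \emph{CoHochschild homology of chain coalgebras}, J. Pure Appl. Algebra \textbf{213} (2009), 536--556.

\bibitem{HMS} D.~Husemoller, J.~C. Moore and J.~Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra \textbf{5} (1974), 113--185.

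\bibitem{Kan} D.~M. Kan, \emph{A combinatorial definition of homotopy groups}, Ann. of Math. \textbf{67} (1958), 282--312.

\bibitem{May} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Mo} J.~C. Moore, \emph{Alg\`ebre homologique et homologie des espaces classifiants}, S\'eminaire Henri Cartan \textbf{12} (1959--60), expos\'e 7.

\bibitem{Pr} M.~Prezma, \emph{Homotopy normal maps}, Algebr. Geom. Topol. \textbf{12} (2012), 1211--1238.

\bibitem{RZ} M.~Rivera and M.~Zeinalian, \emph{Cubical rigidification, the cobar construction and the based loop space}, Algebr. Geom. Topol. \textbf{18} (2018), 3789--3820.

\bibitem{Ro} D.~M. Roberts, \emph{The universal simplicial bundle is a simplicial group}, New York J. Math. \textbf{19} (2013), 51--60; arXiv:1204.4886.

\bibitem{Se} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. \textbf{54} (1951), 425--505.

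\bibitem{Wa} F.~Waldhausen, \emph{On the construction of the Kan loop group}, Doc. Math. \textbf{1} (1996), 121--126.

\end{thebibliography}

\end{document}
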